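\documentclass[11pt,letterpaper,reqno,oneside]{amsbook}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mc}{\mathcal}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\mathbf{Sm}}
\newcommand{\prj}{\mathbf{Proj}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\SMe}{SmMot^{\mathrm{eff}}_{gm}}
\newcommand{\SM}{SmMot_{gm}}

\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
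\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Tensor Structure and Duality for Smooth Motives over a Regular Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine attached to a regular scheme $S$ a triangulated category of smooth motives, built from complexes of correspondences between smooth projective $S$-schemes. Banerjee gave it an integral tensor structure when $S$ is semi-local and essentially smooth over a field of characteristic zero, and asked for the same over any regular base. We show that for every regular $S$ of finite dimension, mixed characteristic included, smooth motives form a rigid tensor triangulated category with integer coefficients. The comparison functor to the motives of Cisinski and D\'eglise is a tensor functor, and it is fully faithful after tensoring with $\Q$. The main tool is a moving lemma for relative cycles over an arbitrary affine regular base.
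\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

Cisinski and D\'eglise \cite{CD} extended Voevodsky's motives from fields to a base scheme $S$, obtaining tensor triangulated categories $DM^{\eff}(S)$ and $DM(S)$. Over a field, Bondarko \cite{Bo}, following Hanamura, gave a DG model whose morphisms are explicit complexes of correspondences between smooth projective varieties. Levine \cite{Le} carried this over to a regular base and defined the categories $\SMe(S)$ and $\SM(S)$ of smooth motives. His construction yields a tensor product with $\Q$-coefficients. He proved a duality theorem for relative cycles over a regular semi-local base containing a field. He also showed that the comparison functor $\rho_S:\SM(S)\to DM(S)$ is fully faithful when $S$ is essentially smooth over a perfect field. For such $S$, the integral tensor product of $DM(S)$ can therefore be transported to $\SM(S)$.

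Banerjee \cite{B1} constructed an integral tensor structure directly, using pseudo-tensor structures in the manner of Beilinson and Vologodsky \cite{BV}. His construction does not pass through the Zariski sheafification in Levine's definition, and his main theorem assumes that $S$ is semi-local and essentially smooth over a field of characteristic zero. He asked whether the theorem holds over every regular base, whether there is a duality, and whether $\rho_S$ is a tensor functor. In \cite{B2} he answered the last two questions under the same assumption on $S$.

We answer all three questions in general, for instance over $\operatorname{Spec}\Z$ and over ramified regular local rings. All schemes in this paper are Noetherian, separated and of finite Krull dimension.

\begin{thmintro}\label{intro1}
Let $S$ be a regular scheme.
\begin{enumerate}
\item $\SMe(S)$ and $\SM(S)$ are tensor triangulated categories with $X\otimes Y=X\times_SY$. They are the homotopy categories of stable symmetric monoidal $\infty$-categories.
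\item The functor $\SMe(S)\to\SM(S)$ is fully faithful.
\item $\SM(S)$ is rigid. The dual of a smooth projective $S$-scheme $X$ of relative dimension $d$ is $X\otimes\LL^{-d}$, where $\LL$ is the Lefschetz motive.
\item The comparison functors $\rho^{\eff}_S$ and $\rho_S$ are tensor functors.
\end{enumerate}
\end{thmintro}

Up to torsion, Levine's embedding theorem also holds in this generality.

\begin{thmintro}\label{intro2}
For every regular $S$, the functors $\rho_S^{\eff}$ and $\rho_S$ induce isomorphisms on morphism groups tensored with $\Q$. If $X$ and $Y$ are smooth and projective over $S$, and $Y$ has relative dimension $q$, then
\[
\Hom_{\SM(S)}(X,Y[n])\otimes\Q\cong K_{-n}(X\times_SY)^{(q)},
\]
the weight $q$ Adams eigenspace of rational $K$-theory.
\end{thmintro}

These are proved as Theorems \ref{main} and \ref{rational}. The relation of $DM(S,\Q)$ to $K$-theory is known \cite[\S14.2, Theorem 16.1.4]{CD}; see \cite{Zh} for a recent description of $DM$ over more general bases. What Theorem \ref{intro2} adds is that Levine's explicit complexes already compute these groups. We do not prove that $\rho_S$ is fully faithful integrally in mixed characteristic.

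There are three main steps.
\begin{itemize}
\item We embed $\SMe(S)$ in a monoidal localization of a category of presheaves. This step is formal, in the spirit of \cite{BV} and \cite{CD}.
\item We prove Friedlander--Voevodsky duality \cite{FV} for smooth projective schemes over any affine regular base (Theorem \ref{move}). For affine bases this also answers Levine's question \cite[Introduction]{Le} whether duality holds before Zariski sheafification. Residual cycles and dimension counts for forms of large degree come from Friedlander and Lawson \cite{FL}. We replace their projections by one complete intersection containing the diagonal. All conditions on the parameters then fail only in large codimension, and Suslin's monic polynomial theorem lets us satisfy them over the whole base.
\item We compare relative cycles with rational $K$-theory (Theorem \ref{Kthm}). The strategy of moving Chern classes goes back to Bloch \cite{Bl} and Levine \cite{Le2}, who worked over a field. Equidimensional supports in $K$-theory are used in \cite{FS}, and our models for $K$-theory are variants of those of Grayson \cite{Gr} and Grayson--Walker \cite{GW}.
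\end{itemize}

Chapter 1 recalls the definitions and carries out the first step. Chapter 2 contains the other two. The main theorems are deduced in Chapter 3.

\chapter{Categories of motives}

\section{Preliminaries}

Let $B$ be a regular scheme. We write $\sm/B$ for the smooth $B$-schemes of finite type, $\prj/B$ for the projective ones among them, and $Cor_B$ for the category of finite correspondences. Products are taken over the base under discussion.

\subsection{Relative cycles}
Let $M\in\prj/B$, $T\in\sm/B$ and $r\ge0$. Let $z_r(M)(T)$ be the free abelian group on the integral closed subschemes of $M\times T$ which dominate a component of $T$ and whose non-empty fibres over $T$ have pure dimension $r$. If $M$ has pure relative dimension $m$, its elements are the cycles of codimension $m-r$ whose support has all fibres of dimension at most $r$. In particular $z_0(M)=Cor_B(-,M)$.

We use the standard calculus of these cycles \cite[\S3]{SV}. Each $z_r(M)$ is a presheaf with transfers. Base change in $T$ is given by Serre's Tor formula, and the support of the base change lies in the inverse image of the support. Base change commutes with proper push-forward, with flat pull-back, and with intersection with a Cartier divisor that meets all fibres of the cycle properly.

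For a presheaf $F$, the Suslin complex is $C_*F(T)=F(T\times\Delta^\bullet)$. Its homology presheaves are $\A^1$-invariant. The same is true of the non-degenerate cubical complex $C^\square_*F$ formed from the groups $F(T\times\A^n)$. We put
\[
Z_r(M):=C_*z_r(M)(B).
\]

\subsection{Smooth motives}
Fix a regular scheme $S$. We recall the definitions of \cite{Le} and \cite[\S1.4]{B1}. For $U\subset S$ open, the DG category $dgCor_U$ has Hom-complexes $C_*^\square Cor_U(-,Y)(X)$. These form presheaves on $S$ as $U$ varies. Taking sections over $U$ of their Godement resolutions gives a DG category $R\Gamma(U,dgCor)$, in which composition uses the Alexander--Whitney map.

Let $\mc R\subset R\Gamma(S,dgCor)$ be the full subcategory on $\prj/S$. Then $\SMe(S)$ is the idempotent completion of the homotopy category of the pretriangulated hull of $\mc R$. Smooth projective schemes and their finite correspondences act on $\mc R$ by products. The Lefschetz motive $\LL$ is the summand of $\PP^1$ cut out by $\id-\infty$, where $\infty$ denotes the constant map. The category $\SM(S)$ is obtained by inverting the action of $\LL$.

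\section{Smooth motives inside a tensor category}

\begin{dfn}
The preadditive category $\mc A_S$ has as objects the pairs $(X,U)$ with $X\in\sm/S$ and $U\subset S$ open. Its morphisms are
\[
\Hom((X,U),(Y,V))=\begin{cases}Cor_U(X_U,Y_U)&\text{if }U\subset V,\\0&\text{otherwise.}\end{cases}
\]
It is symmetric monoidal, with $(X,U)\otimes(Y,V)=(X\times Y,U\cap V)$.
\end{dfn}

Let $\mc P(S)$ be the derived $\infty$-category of additive presheaves on $\mc A_S$. It is compactly generated by the representable presheaves $h(X,U)$, and it is symmetric monoidal under Day convolution. Let $\mc N$ be the localizing subcategory generated by the complexes
\begin{gather}
h(X\times\A^1,U)\to h(X,U),\label{HI}\\
h(X,U\cap V)\to h(X,U)\oplus h(X,V)\to h(X,U\cup V).\label{MV}
\end{gather}
This collection is stable under tensoring with representables, so $\mc N$ is a tensor ideal. Hence
\[
\mc D(S):=\mc P(S)/\mc N
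\]
is a stable, presentably symmetric monoidal $\infty$-category, and the quotient functor is symmetric monoidal \cite[Proposition 2.2.1.9]{Lu}. We write $X$ for the image of $h(X,S)$. For $B\subset S$ open, $(X,U)\mapsto(X_B,U\cap B)$ induces a symmetric monoidal restriction functor $\mc D(S)\to\mc D(B)$.

A complex is \emph{local} if it is right orthogonal to $\mc N$. This means that it is $\A^1$-invariant in $X$ and has the Mayer--Vietoris property in $U$. For a complex $F$, let $GF(X,U)$ be the total complex of sections over $U$ of the Godement resolution of $F(X,-)$. Since $S$ has finite cohomological dimension, this computes Zariski hypercohomology on $U$.

\begin{lem}\label{loc}
For a presheaf $F$ on $\mc A_S$, the complex $GC_*F$ is local, and the cone of $F\to GC_*F$ lies in $\mc N$. The same holds for $GC_*^\square F$.
\end{lem}

\begin{proof}
Hypercohomology has the Mayer--Vietoris property, and $G$ preserves $\A^1$-invariance. So both complexes are local.

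Let $F_n$ be the kernel of the restriction $F(-\times\A^n)\to F$ to the origin. Scaling $\A^n$ gives, by adjunction, a map $h(\A^1,S)\otimes F_n\to F_n$ which is zero at $0$ and the identity at $1$. Thus $F_n\in\mc N$. For $n\geq1$, the degree $n$ terms of $C_*^\square F$ and of the normalization of $C_*F$ are direct summands of $F_n$. Hence $F\to C_*F$ and $F\to C_*^\square F$ have cones in $\mc N$.

It remains to show that $F'\in\mc N$ whenever each $F'(X,-)$ has acyclic stalks on $S$. The complexes \eqref{MV} have acyclic stalks. Therefore, localizing $F'$ with respect to \eqref{MV} alone gives a complex with acyclic stalks and the Mayer--Vietoris property. Such a complex is acyclic by the theorem of Brown and Gersten \cite{BG}.
\end{proof}

For $X,Y\in\sm/S$, let $\mc H(X,Y)$ be the presheaf of complexes on $S$ given by
\[
B\mapsto Cor_B(X_B\times\Delta^\bullet,Y_B).
\]
We extend this notation to direct summands such as $X\otimes\LL^k$.

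\begin{lem}\label{hom}
The complex of maps from $X$ to $Y$ in $\mc D(S)$ is $R\Gamma_{Zar}(S,\mc H(X,Y))$. Restriction to an open subscheme, tensoring with a smooth scheme, and composition with a finite correspondence are induced by the same operations on $\mc H$.
\end{lem}

\begin{proof}
The functor $GC_*$ commutes with $F\mapsto F(X\times-)$. By Lemma \ref{loc}, the internal Hom from $X$ to $Y$ in $\mc D(S)$ is therefore the localization $GC_*F$ of the presheaf $F=h(Y,S)(X\times-)$. Evaluating at $(S,S)$ gives the first claim. Each of the listed operations extends the corresponding map of presheaves, and a map from $F$ to a local complex extends uniquely to $GC_*F$. This gives the second claim.
\end{proof}

Let $\mc M(S)\subset\mc D(S)$ be the thick subcategory generated by $\prj/S$. It contains the unit and is closed under tensor products.

\begin{prop}\label{embed}
The triangulated category $\SMe(S)$ is equivalent to the homotopy category of $\mc M(S)$. The equivalence takes the action of a smooth projective scheme, or of $\LL$, to tensor product with that object.
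\end{prop}

\begin{proof}
For $Y\in\prj/S$, put $R_Y=GC^\square_*h(Y,S)$. Then $R_Y(X,U)$ is the Hom-complex from $X_U$ to $Y_U$ in $R\Gamma(U,dgCor)$. Composition in these DG categories makes $Y\mapsto R_Y$ a DG functor from $\mc R$ to complexes of presheaves on $\mc A_S$. It induces an exact functor from $\SMe(S)$ to the homotopy category of $\mc D(S)$. Consider
\[
H^n\Hom_{\mc R}(X,Y)\to\Hom_{\mc D(S)}(R_X,R_Y[n])\to\Hom_{\mc D(S)}(h(X,S),R_Y[n]).
\]
By Lemma \ref{loc}, the second map is bijective and its target is $H^nR_Y(X,S)$. The composite is the identity. So the functor is fully faithful on shifts of generators, and hence everywhere. Its image is $\mc M(S)$ because $R_Y\cong Y$.

For $X\in\prj/S$, product with $\id_X$ gives a map $R_Y\to R_{X\times Y}(X\times-)$. Its adjoint $h(X,S)\otimes R_Y\to R_{X\times Y}$ is DG-natural in $Y$ and natural for correspondences in $X$. By Lemma \ref{loc}, it induces an isomorphism $X\otimes R_Y\cong R_{X\times Y}$ in $\mc D(S)$. This proves the last assertion.
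\end{proof}

The functor $\mc A_S\to Cor_S$, $(X,U)\mapsto X_U$, is symmetric monoidal. So is the induced colimit-preserving functor $\mc P(S)\to DM^{\eff}(S)$, which kills \eqref{HI} and \eqref{MV}. We obtain a symmetric monoidal exact functor
\begin{equation}\label{rho}
\rho_S^{\eff}:\mc M(S)\subset\mc D(S)\to DM^{\eff}(S).
\end{equation}
We take this as the comparison functor. Like Levine's, it sends $Y$ to its motive $M_S(Y)$. On morphisms it is the canonical map
\begin{equation}\label{canon}
\mathbb H^n_{Zar}(S,\mc H(X,Y))\to\mathbb H^n_{Nis}(X,C_*z_0(Y))\to\Hom(M_S(X),M_S(Y)[n]),
\end{equation}
by the uniqueness of extensions used in Lemma \ref{hom}.

\chapter{Moving cycles over a base}

Throughout this chapter, $B=\operatorname{Spec}A$ is affine and regular.

\section{General position}

Let $P=\A^k_B$ with $k\ge1$. Call an open subset $U\subset P$ \emph{large} if every point of $P\setminus U$ has codimension greater than $\dim B$ in $P$. A finite intersection of large open subsets is large.

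\begin{lem}\label{section}
A large open subset $U$ contains closed subschemes $B_1$ and $B_2$ which are finite and free over $B$, of ranks $n+1$ and $n+2$ for some $n\ge0$. In particular, $U\to B$ has a section in $Cor_B$.
\end{lem}

\begin{proof}
Suslin's monic polynomial theorem \cite[Chapter III, \S3]{Lam} says that an ideal of $A[x_1,\dots,x_k]$ of height greater than $\dim A$ contains, after a change of variables over $A$, a polynomial $f$ that is monic in $x_1$. Apply it to the ideal of $P\setminus U$, and let $n$ be the degree of $f$ in $x_1$. Define $B_i$ by $x_2=\dots=x_k=0$ and $x_1^if=1$. The section is $[B_2]-[B_1]$.
\end{proof}

\begin{lem}\label{count}
Let $C\to\Theta$ be a morphism of $B$-schemes of finite type with fibres of dimension at most $c$. Let $0\le q\le c$ and $\nu>\dim B+\dim\Theta$, and let $I\subset C\times P$ be closed. Suppose that for any $\nu$ distinct closed points $x_1,\dots,x_\nu$ of a geometric fibre $C_\theta$, the subset $I_{x_1}\cap\dots\cap I_{x_\nu}$ of $P_\theta$ has codimension at least $\nu q$.

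Then there is a large open $U\subset P$ such that all fibres of $I\to\Theta\times P$ over $\Theta\times U$ have dimension at most $c-q$.
\end{lem}

\begin{proof}
Let $\Sigma'\subset\Theta\times P$ be the constructible set where the fibre dimension exceeds $c-q$, and let $\Sigma$ be its image in $P$. Let $J\subset(C\times_\Theta\dots\times_\Theta C)\times P$ consist of the tuples $(x_1,\dots,x_\nu,p)$ with the $x_i$ distinct and $(x_i,p)\in I$. For $b\in B$, the hypothesis gives
\[
\dim J_b\le\dim\Theta+\nu c+k-\nu q.
\]
Since $c-q+1\geq1$, the fibres of $J$ over $\Sigma'$ have dimension at least $\nu(c-q+1)$. Hence
\[
\dim\Sigma_b\le\dim\Sigma'_b\le k+\dim\Theta-\nu<k-\dim B.
\]
So every point of $\Sigma$ has codimension greater than $\dim B$ in its fibre, and hence in $P$. As $\Sigma$ is constructible, every point of its closure is a specialization of a point of $\Sigma$. Take $U=P\setminus\overline\Sigma$.
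\end{proof}

The integer $\nu$ does not depend on $P$. In the applications, $P$ parametrizes tuples of forms, and we choose their degree after $\nu$. The hypothesis is then checked by \emph{interpolation}: over an algebraically closed field, forms of any given degree at least $\nu-1$ take arbitrary values at $\nu$ distinct points of projective space.

\section{Duality for relative cycles}

\begin{thm}\label{move}
Let $X,Y\in\prj/B$, with $X$ of pure relative dimension $d$, and let $r\ge0$. The inclusion
\[
C_*z_r(Y)(X)\longrightarrow Z_{r+d}(X\times Y)
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
We may assume that $d\ge1$ and that $M=X\times Y$ has pure relative dimension $m$. Let $\mc F_j(T)\subset z_{r+d}(M)(T)$ consist of the cycles whose support has fibres of dimension at most $r+j$ over $X\times T$. These are subpresheaves with transfers, and
\[
\mc F_0=z_r(Y)(X\times-),\qquad\mc F_d=z_{r+d}(M).
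\]
It suffices to show that $C_*(\mc F_j/\mc F_{j-1})(B)$ is acyclic for $j\ge1$. Represent a homology class by $\alpha\in\mc F_j(\Delta^n)$ with $\partial\alpha\in\mc F_{j-1}(\Delta^{n-1})$.

\emph{Step 1: a family of correspondences.}
Embed $M\times M$ in a projective space over $B$, and let $\mc I$ be the ideal sheaf of the diagonal $\Delta_M$ in $M\times M$. Choose $e_0\geq0$ and global sections $u_1,\dots,u_l$ generating $\mc I(e_0)$. Choose $\nu>\dim B+\dim\Theta$ for each of the finitely many schemes $\Theta$ in Step 2, and take $e\ge\nu$.

Let $P$ be the affine space of tuples of forms $a_{ik}$ of degree $e$ and $g_i$ of degree $e+e_0$, where $1\le i\le m$ and $1\le k\le l$. Put $f_i=\sum_ka_{ik}u_k$. With $s$ the coordinate on $\A^1$, define the closed subscheme
\[
\Gamma=\{f_1+sg_1=\dots=f_m+sg_m=0\}\subset M\times M\times\A^1\times P.
\]
Write $\Gamma_0,\Gamma_1$ for its fibres at $s=0,1$. The $f_i$ give sections of a twist of the rank $m$ bundle $\mc I/\mc I^2$. Hence
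\[
\omega=g_1\cdot f_1\wedge\dots\wedge f_m
\]
is a section of a line bundle on $\Delta_M\times P=M\times P$. Near a point of the diagonal where $\omega\ne0$, the scheme $\Gamma_1$ is empty, and $\Gamma_0$ equals $\Delta_M\times P$ by Nakayama's lemma.

Interpolation gives two estimates. For fixed $s$, the condition that $\Gamma$ contain $\nu$ given distinct points off the diagonal has codimension $\nu m$ in $P$. The condition that $\omega$ vanish at $\nu$ given distinct points has codimension $\nu$.

\emph{Step 2: general position.}
There is a large open $U\subset P$ over which the following hold. We write $M_x$ for the fibre of $M$ over a geometric point $x$ of $X$.
\begin{enumerate}
\item[(a)] The first projection $\Gamma\to M\times\A^1\times U$ is finite and flat.
\item[(b)] Let $Z\subset M\times T$ be the support of $\alpha$ or of $\partial\alpha$, with $T$ the corresponding simplex. For each geometric point $(t,x,s,u)$ of $T\times X\times\A^1\times U$,
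\[
\dim\{(z,w)\in Z_t\times M_x:\ z\ne w,\ (z,w,s,u)\in\Gamma\}\le r.
\]
\item[(c)] If $Z$ is the support of $\alpha$, then for each $(t,x,u)$,
\[
\dim\big(Z_t\cap M_x\cap\{\omega_u=0\}\big)\le r+j-1.
\]
\end{enumerate}
Each follows from Lemma \ref{count}.

For (a), take $C=((M\times M)\setminus\Delta_M)\times\A^1$, $\Theta=M\times\A^1$ and $c=q=m$. The projection is then quasi-finite, and it is finite because it is projective. It is flat because $\Gamma$ is cut out by $m$ equations in a smooth scheme of relative dimension $m$.

For (b), let $C$ consist of the $(z,w,t,s)$ with $z\in Z_t$ and $w\ne z$. Map it to $\Theta=T\times X\times\A^1$ using the image of $w$ in $X$. The fibres have dimension at most $c=(r+d)+(m-d)=r+m$, and we take $q=m$.

For (c), take $C=Z$, $\Theta=T\times X$, $c=r+j$ and $q=1$.

\emph{Step 3: the homotopy.}
Let $\beta\in z_{r+d}(M)(T)$, and denote its base changes by the same letter. By (a) we can form $\Gamma_*\beta=pr_{2*}pr_1^*\beta$, and similarly $\Gamma_{0*}\beta$ and $\Gamma_{1*}\beta$. Put
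\[
H\beta=\beta+\Gamma_*\beta-\Gamma_{0*}\beta\ \in\ z_{r+d}(M)(T\times\A^1\times U).
\]
This is natural in $T$, and $H\beta|_{s=0}=\beta$. A point of the support of $H\beta$ either lies in the support of $\beta$, or is the second coordinate of an off-diagonal point of $\Gamma$ or $\Gamma_0$ whose first coordinate does. So (b) gives $H\alpha\in\mc F_j$ and $\partial H\alpha=H\partial\alpha\in\mc F_{j-1}$.

At $s=1$ we have $H\alpha=\Gamma_{1*}\alpha-(\Gamma_{0*}\alpha-\alpha)$. This is the push-forward along $pr_2$ of a cycle on $M\times M\times\Delta^n\times U$. By Step 1, the support of that cycle meets the diagonal only where $\omega=0$. So (b) and (c) give $H\alpha|_{s=1}\in\mc F_{j-1}$.

Thus $H\alpha$ defines a section over $\A^1\times U$ of the presheaf with transfers $H_nC_*(\mc F_j/\mc F_{j-1})$. It restricts to the class of $\alpha$ at $s=0$ and to zero at $s=1$. By $\A^1$-invariance, the class of $\alpha$ vanishes over $U$. By Lemma \ref{section}, it vanishes over $B$.
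\end{proof}

The projective line formula follows as in the case of a field \cite{FV}. Let $p$ denote projection along a factor $\PP^1$ or $(\PP^1)^k$.

\begin{prop}\label{pbf}
Let $X,Y,d,r$ be as in Theorem \ref{move}, and let $k\ge0$. The following maps are quasi-isomorphisms:
\begin{align}
(p^*,\infty_*)&:Z_r(Y)\oplus Z_{r+1}(Y)\to Z_{r+1}(Y\times\PP^1),\label{pb1}\\
p_*&:C_*z_r(Y)(X\otimes\LL^k)\to Z_{r+d+k}(X\times Y).\label{pb2}
\end{align}
\end{prop}

\begin{proof}
Consider
\[
C_*z_r(Y)(\PP^1)\xrightarrow{\ \phi=(\infty^*,p_*)\ }Z_r(Y)\oplus Z_{r+1}(Y)\xrightarrow{\ \psi=(p^*,0_*)\ }Z_{r+1}(Y\times\PP^1).
\]
Let $J\subset\PP^1\times\PP^1\times\A^1$ be the divisor $y=sx$. Its fibre at $s=1$ is the diagonal, and its fibre at $s=0$ is $\infty\times\PP^1+\PP^1\times0$. Given $\beta\in z_r(Y)(\PP^1\times T)$, pull it back along the coordinate $x$, intersect with $J$, and push forward so as to forget $x$. The intersection is proper in each fibre over $T\times\A^1$, since it maps to the curve $J_s$ with fibres of dimension at most $r$. We obtain a natural $\A^1$-homotopy between $\psi\phi$ and the inclusion. So $\psi\phi$ is a quasi-isomorphism by Theorem \ref{move}.

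Suppose that $p^*a+0_*b=0$ in homology. Applying $p_*$ gives $b=0$. Then $p^*a$ vanishes already in the homology of $C_*z_r(Y)(\PP^1)$, by Theorem \ref{move}, and applying $\infty^*$ gives $a=0$. Thus $\psi$ and $\phi$ are quasi-isomorphisms. Exchanging $0$ and $\infty$ in $\psi$ gives \eqref{pb1}. Restricting $\phi$ to the kernel of $\infty^*$ gives \eqref{pb2} for $X=B$ and $k=1$.

For general $X$, two applications of Theorem \ref{move} show that
\[
C_*z_r(Y)(X\times\PP^1)\to C_*z_{r+d}(X\times Y)(\PP^1)
\]
is a quasi-isomorphism. It commutes with $\infty^*$ and $p_*$. With Theorem \ref{move} once more, it follows that $p_*:C_*z_r(Y)(X\otimes\LL)\to C_*z_{r+1}(Y)(X)$ is a quasi-isomorphism. This map is natural in $X$, so we may iterate it $k$ times and then apply Theorem \ref{move}. This proves \eqref{pb2}.
\end{proof}

\section{Relative cycles and $K$-theory}

Let $S$ be regular. We use two facts about the $K$-theory of smooth $S$-schemes.
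\begin{enumerate}
\item[(K1)] There is a decomposition $K_\Q=\bigoplus_qK^{(q)}$ of presheaves of spectra on $\sm/S$ which induces the decomposition into Adams eigenspaces on homotopy groups \cite[\S5.3]{Ri}, \cite[\S14.1]{CD}. As a summand of $K_\Q$, each $K^{(q)}$ is connective and $\A^1$-invariant and satisfies Nisnevich descent. The weight $q$ component of the class of a vector bundle is the degree $q$ part $ch_q$ of its Chern character.
\item[(K2)] The coniveau spectral sequence for rational $K$-theory with supports splits by weight. A point $x$ of codimension $c$ contributes $K_*(k(x))^{(q-c)}$ in weight $q$. For a field $k$, the group $K_i(k)^{(j)}$ vanishes if $j<0$, or if $j=0<i$ \cite{So}.
\end{enumerate}

Let $B\in\sm/S$ be affine, and let $M\in\prj/B$ have pure relative dimension $m$. Fix $0\le q\le m$ and put $E=K^{(q)}$. For a $B$-scheme $T$ of finite type, let $\Phi(T)$ be the directed set of closed subsets of $M\times T$ whose fibres over $T$ have dimension at most $m-q$. For a presheaf $\mc X$ of spaces or spectra on $\sm/M$, and $T\in\sm/B$, put
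\[
\mc X^\flat(T)=\colim_{W\in\Phi(T)}\mc X((M\times T)\setminus W),\qquad
\Lambda_T\mc X=|\mc X^\flat(T\times\Delta^\bullet)|.
\]
We abbreviate $\Lambda_B$ to $\Lambda$.

Each $W\in\Phi(T)$ has codimension at least $q$. By (K2), the spectrum $E_W(M\times T)$ with supports in $W$ is concentrated in degree zero. There it is the $\Q$-vector space on the points of $W$ of codimension $q$, the identification being given by alternating sums of lengths at these points. These sums vanish on the components of weight other than $q$. So the cycle $[Z]$ corresponds to the weight $q$ component of $[\mc O_Z]$, and pull-back is given by the Tor formula. We therefore have a fibre sequence, natural in $T$,
\[
z_{m-q}(M)(T)_\Q\to E(M\times T)\to E^\flat(T).
\]
Taking $T=\Delta^\bullet$ and using the $\A^1$-invariance of $E$, we get a fibre sequence
\begin{equation}\label{cl}
Z_{m-q}(M)_\Q\xrightarrow{\ cl\ }K^{(q)}(M)\longrightarrow\Lambda E.
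\end{equation}

We will show that $\Lambda E=0$. Embed $M$ in a projective space over $B$. By a \emph{Grassmannian} we mean the smooth $M$-scheme $Y$ of locally free quotients of $\mc O_M(-a)^n$ of a fixed rank, for some $a,n\ge0$. It represents a presheaf of sets, so $\Lambda Y$ is the realization of the simplicial set $Y^\flat(\Delta^\bullet)$. If $Q$ is the universal quotient, the class $ch_q(Q)\in\pi_0E(Y)$ defines a map $\Sigma^\infty_+\Lambda Y\to\Lambda E$. Since $\Lambda E$ is rational, we obtain
\begin{equation}\label{gen}
H_*(\Lambda Y;\Q)\to\pi_*\Lambda E.
\end{equation}

\begin{lem}\label{generate}
Suppose that $M$ is connected and $q\geq1$. The images of the maps \eqref{gen}, for all Grassmannians $Y$, span $\pi_*\Lambda E$.
\end{lem}

\begin{proof}
The functor $\Lambda$ preserves colimits and finite products of presheaves of spaces. It also preserves loops of presheaves of pointed connected spaces. It sends $\A^1$-homotopic maps to homotopic maps, because $W\in\Phi(T)$ implies $W\times\A^1\in\Phi(T\times\A^1)$.

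Let $\Vect$ be the presheaf of groupoids of vector bundles. Direct sum defines a map from its bar construction to Waldhausen's $S_\bullet$-construction. In degree $n$, this sends an $n$-tuple of bundles to a split flag. The associated graded is an inverse up to $\A^1$-homotopy: a flag $V_1\subset\dots\subset V_n$ is joined to its split form by the flag of Rees modules $\sum_{i\le j}t^iV_i[t]$. Applying $\Lambda$, realizing and taking loops, we find that $\Lambda K$ is the group completion of $\Lambda\Vect$.

The counit $\Sigma^\infty_+\Omega^\infty\Lambda K\to\Lambda K$ gives a surjection $H_*(\Omega^\infty\Lambda K;\Q)\to\pi_*\Lambda K_\Q$. In positive degrees this map is invariant under translation by $\pi_0$. By the group completion theorem \cite{MS}, every homology class is a translate of one coming from $\Lambda\Vect$. In degree zero, $\pi_0\Lambda\Vect$ generates $\pi_0\Lambda K$. Hence $H_*(\Lambda\Vect;\Q)$ surjects onto $\pi_*\Lambda K_\Q$, and so onto its summand $\pi_*\Lambda E$.

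Let $\Vect_a\subset\Vect$ consist of the bundles $V$ such that $V(a)$ is globally generated. Since $\mc O(1)$ is ample on every open subset of $M\times\Delta^n$, we have $\Lambda\Vect=\colim_a\Lambda\Vect_a$. Let $\mc G_a$ classify such bundles together with a generating sequence $v=(v_1,v_2,\dots)$ of sections of $V(a)$, almost all zero. Non-empty open subsets of $M\times\Delta^n$ are connected, so $\Lambda\mc G_a$ is a filtered union of finite disjoint unions of spaces $\Lambda Y$, with $Y$ a Grassmannian.

It remains to see that $\Lambda\mc G_a\to\Lambda\Vect_a$ is an equivalence. As $\Vect_a$ is a colimit of representables, we may check this after base change along a map $\Omega\to\Vect_a$, given by a bundle $V$ on some $\Omega\in\sm/M$. Fix a generating sequence $u=(u_1,\dots,u_k,0,\dots)$ of $V(a)$ with $k\geq1$, and let $\tau$ shift sequences $k$ places to the right. The homotopies
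\[
(1-\lambda)v+\lambda\tau v\qquad\text{and}\qquad(1-\lambda)\tau v+\lambda u
\]
consist of generating sequences. For the first, this is because multiplication by $1-\lambda+\lambda x^k$ is injective on polynomials in $x$ over any field. For the second, $u$ and $\tau v$ occupy different places. They show that $\mc G_a\times_{\Vect_a}\Omega\to\Omega$ is an $\A^1$-homotopy equivalence.
\end{proof}

\begin{lem}\label{inject}
If $U$ is a large open subset of an affine space over $B$, then $\pi_*\Lambda E\to\pi_*\Lambda_UE$ is injective.
\end{lem}

\begin{proof}
By Lemma \ref{section}, $U$ contains a subscheme $B_1$ which is finite and free over $B$ of some rank $n\geq1$. Define $K^\flat(T\times B_1)$ by the same formula as before, using the $K$-theory of vector bundles. Since $B_1$ is finite over $B$, the inverse images of the members of $\Phi(T)$ are cofinal in $\Phi(T\times B_1)$. Direct image therefore gives the last map in a sequence
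\[
K^\flat(T)\to K^\flat(T\times U)\to K^\flat(T\times B_1)\to K^\flat(T),
\]
natural in $T$. The composite is induced by $V\mapsto V^{\oplus n}$. So $\Lambda K_\Q\to\Lambda_UK_\Q$ is injective on homotopy groups, and the same holds for the summand $E$.
\end{proof}

\begin{thm}\label{Kthm}
The map $cl:Z_{m-q}(M)_\Q\to K^{(q)}(M)$ is an equivalence.
\end{thm}

\begin{proof}
By \eqref{cl} we must show that $\Lambda E=0$. If $q=0$, then $M\times T\in\Phi(T)$ and $E^\flat=0$. So assume that $q\ge1$ and that $M$ is connected. Let $Y$ be a Grassmannian of quotients of $\mc O(-a)^n$, and let $D\subset Y^\flat(\Delta^\bullet)$ be a finite simplicial subset. By Lemmas \ref{generate} and \ref{inject}, it is enough to find a large $U$ such that $\Sigma^\infty_+D\to\Lambda_UE$ is null.

Take $\nu>2\dim B+\dim D$ and $e\ge a+\nu$. The class $ch_q(Q)$ is a rational linear combination of finitely many monomials
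\[
\mu=c_{i_1}(V_1)\cdots c_{i_l}(V_l),
\]
where each $V_k$ is $Q(e)$ or $\mc O(e)$, $1\le i_k\le\rk V_k$, and $\sum i_k=q$. For each factor $c_i(V)$ of each monomial, take $\rk V-i+1$ sections of $V$. For $V=\mc O(e)$ use forms of degree $e$. For $V=Q(e)$ use the images of $n$-tuples of forms of degree $e-a$. Let $P$ be the affine space of all these independent choices of forms.

Let $I_\mu\subset Y\times P$ be the closed set where, for every factor of $\mu$, the chosen sections are linearly dependent. The class $c_i(V)$ vanishes on the open set where $\rk V-i+1$ given sections are independent, so it lifts to a class with support in the complement. Multiplying these lifts shows that $\mu$ vanishes off $I_\mu$. Hence $ch_q(Q)$ vanishes on
\[
O=(Y\times P)\setminus\bigcup_\mu I_\mu.
\]

Represent each non-degenerate simplex of $D$ by an $M$-morphism
\[
\sigma:C=(M\times\Delta^b)\setminus W\to Y,\qquad W\in\Phi(\Delta^b).
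\]
In the space of $\rho\times(\rho-i+1)$ matrices, those with dependent columns have codimension $i$. By interpolation, $(\sigma\times\id)^{-1}I_\mu$ therefore satisfies the hypothesis of Lemma \ref{count}, with $\Theta=\Delta^b$ and $c=m$. Choose one large $U$ that works for all $\sigma$ and $\mu$.

Then the union of $W\times U$ and the sets $(\sigma\times\id_U)^{-1}I_\mu$ belongs to $\Phi(\Delta^b\times U)$. So $\sigma\mapsto\sigma\times\id_U$ maps $D$ into the simplicial subset $O^\flat(U\times\Delta^\bullet)$ of $(Y\times P)^\flat(U\times\Delta^\bullet)$. Thus $\Sigma^\infty_+D\to\Lambda_UE$ factors through $\Sigma^\infty_+\Lambda_UO\to\Lambda_UE$. The latter map is induced by $ch_q(Q)|_O=0$, and is null.
\end{proof}

\chapter{The rigid tensor category of smooth motives}

\section{Main theorems}

Let $S$ be any regular scheme. We identify $\SMe(S)$ with the homotopy category of $\mc M(S)$ by Proposition \ref{embed}. Every smooth projective $S$-scheme is a disjoint union of ones of pure relative dimension, so we consider only these.

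\begin{prop}\label{cancel}
The functor $-\otimes\LL$ is fully faithful on $\mc M(S)$.
\end{prop}

\begin{proof}
Let $X,Y\in\prj/S$, with $X$ of relative dimension $d$. By Lemma \ref{hom}, it suffices to show that $\mc H(X,Y)\to\mc H(X\otimes\LL,Y\otimes\LL)$ is a quasi-isomorphism on each affine open $B$. Working over $B$, compose it with the map
\[
p_*:\mc H(X\otimes\LL,Y\otimes\LL)(B)\to Z_{d+1}(X\times Y\times\PP^1)/\infty_*Z_{d+1}(X\times Y),
\]
which is a quasi-isomorphism by \eqref{pb2}. The identity of $\LL$ is the cycle $\Delta_{\PP^1}-\PP^1\times\infty$, so the composite is $\beta\mapsto\beta\times\PP^1$. This is a quasi-isomorphism by Theorem \ref{move} and \eqref{pb1}.
\end{proof}

Let $X\in\prj/S$ have relative dimension $d$. For $B\subset S$ affine, $Z_d(X_B)$ is the complex of the constant simplicial group $H^0(X_B,\Z)$. By \eqref{pb2} and Lemma \ref{hom},
\[
\Hom(\LL^d,X)=H^0(X,\Z).
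\]
Let $\gamma:\LL^d\to X$ correspond to $1$. Over each affine open $B$, it is represented by a finite correspondence $\gamma_B$ with $p_*\gamma_B=[X_B]$. Composing $\gamma$ with the diagonal gives $\eta:\LL^d\to X\otimes X$.

\begin{prop}\label{dual}
For all objects $T,Y$ of $\mc M(S)$, the map
\[
\Hom(T\otimes X,Y)\to\Hom(T\otimes\LL^d,Y\otimes X),\qquad f\mapsto(f\otimes\id_X)\circ(\id_T\otimes\eta),
\]
is bijective.
\end{prop}

\begin{proof}
The formula defines a map of mapping complexes, and both sides are exact in $T$ and $Y$. So it is enough to show that this map is a quasi-isomorphism for $T,Y\in\prj/S$. By Lemma \ref{hom} and the Mayer--Vietoris property, we may assume that $S=B$ is affine. The map is then obtained by taking hypercohomology of the map
\[
\theta:\mc H(T\times X,Y)\to\mc H(T\otimes\LL^d,Y\times X)
\]
defined by $\gamma_B$. Explicitly, $\theta(\beta)$ is the intersection product of the pull-backs of $\gamma_B$ and $\beta$ to $T\times(\PP^1)^d\times X\times Y\times\Delta^\bullet$.

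Let $t$ be the relative dimension of $T$. On any affine open, compose $\theta$ with the quasi-isomorphism $p_*$ to $Z_{t+d}(T\times X\times Y)$ of \eqref{pb2}. Since $p_*\gamma_B=[X]$, the projection formula gives $p_*\theta(\beta)=\beta$. So $p_*\theta$ is the quasi-isomorphism of Theorem \ref{move}. Hence $\theta$ is a quasi-isomorphism on every affine open.
\end{proof}

\begin{thm}\label{main}
For every regular scheme $S$, the categories $\SMe(S)$ and $\SM(S)$ are the homotopy categories of stable symmetric monoidal $\infty$-categories, with $X\otimes Y=X\times_SY$. The first is a full tensor triangulated subcategory of the second. The second is rigid, and $X\in\prj/S$ of relative dimension $d$ has dual $X\otimes\LL^{-d}$. The functors
\[
\rho_S^{\eff}:\SMe(S)\to DM^{\eff}(S),\qquad\rho_S:\SM(S)\to DM(S)
\]
are tensor functors.
\end{thm}

\begin{proof}
Proposition \ref{embed} and \eqref{rho} give the statements about $\SMe(S)$ and $\rho_S^{\eff}$.

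By Proposition \ref{cancel}, the endomorphism ring of $\LL^3$ is $H^0(S,\Z)$. It has no unit of order three, so the cyclic permutation of $\LL^3$ is the identity. Under this condition, the universal symmetric monoidal $\infty$-category $\mc M(S)[\LL^{-1}]$ in which $\LL$ is invertible is the colimit of
\[
\mc M(S)\xrightarrow{\otimes\LL}\mc M(S)\xrightarrow{\otimes\LL}\cdots
\]
\cite[\S2.2]{Ro}. It is thus stable, its tensor product is exact in each variable, and its homotopy category is $\SM(S)$. The transition functors are fully faithful by Proposition \ref{cancel}. So $\SMe(S)$ embeds fully in $\SM(S)$, and the latter is idempotent complete. Since $\rho_S^{\eff}(\LL)=\Z(1)[2]$ becomes invertible in $DM(S)$, the universal property extends $\rho_S^{\eff}$ to a symmetric monoidal functor $\rho_S$.

Any two objects of $\SM(S)$ become effective after tensoring with a power of $\LL$. So Proposition \ref{dual} holds for all $T,Y\in\SM(S)$. This says that $\eta\otimes\LL^{-d}$ is the coevaluation of a duality between $X$ and $X\otimes\LL^{-d}$. The dualizable objects form a thick subcategory which is stable under $\otimes\LL^{\pm1}$. Hence every object is dualizable.
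\end{proof}

\begin{thm}\label{rational}
For every regular $S$, the functors $\rho_S^{\eff}$ and $\rho_S$ induce isomorphisms on morphism groups tensored with $\Q$. For $X,Y\in\prj/S$, with $Y$ of relative dimension $q$,
\[
\Hom_{\SM(S)}(X,Y[n])\otimes\Q\cong K_{-n}(X\times Y)^{(q)}.
\]
\end{thm}

\begin{proof}
Let $F=C_*z_0(Y)\otimes\Q$. The construction of \eqref{cl} is natural in the base and gives a map $cl:F\to K^{(q)}(-\times Y)$ of presheaves of spectra on $\sm/S$. By Theorem \ref{Kthm}, it is an equivalence on affine schemes. Its target satisfies Nisnevich descent, so
\[
\mathbb H^n_{Nis}(T,F)=K_{-n}(T\times Y)^{(q)}\qquad\text{for all }T\in\sm/S.
\]
These groups are $\A^1$-invariant. Thus $F$ is an $\A^1$-local complex of sheaves with transfers representing $M_S(Y)\otimes\Q$. Maps from $M_S(X)$ to such a complex are computed by Nisnevich hypercohomology, and $M_S(X)$ is compact \cite[\S\S10--11]{CD}. So the second map in \eqref{canon} is an isomorphism after tensoring with $\Q$.

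Let $d$ be the relative dimension of $X$, and let $B\subset S$ be an affine open. On $X_B$, the map $cl$ factors as
\[
\mc H(X,Y)(B)_\Q\to Z_d(X_B\times Y_B)_\Q\to K^{(q)}(X_B\times Y_B).
\]
Both arrows are equivalences, by Theorems \ref{move} and \ref{Kthm}. Taking Zariski hypercohomology over $S$ shows that the first map in \eqref{canon} is also a rational isomorphism. Since $\prj/S$ generates $\SMe(S)$ as a thick subcategory, this proves the claim for $\rho_S^{\eff}$. With Theorem \ref{main}, it also gives the formula.

Finally, morphisms in $DM(S)$ between compact effective motives are the colimit over $k$ of the morphisms in $DM^{\eff}(S)$ between their twists by $\Z(k)[2k]$ \cite[\S11.1]{CD}. The claim for $\rho_S$ follows by passing to this colimit.
\end{proof}

\section{Future directions}

The main question left open is whether $\rho_S$ is fully faithful with integer coefficients when $S$ has mixed characteristic. By Theorem \ref{rational}, its kernels and cokernels on morphism groups are torsion. Our argument does not control this torsion, because Lemma \ref{generate} depends on the rational splitting of $K$-theory.

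One may also ask whether Theorem \ref{move} holds over a regular base that is not affine. This would settle the remaining case of Levine's question on duality before sheafification.

\end{document}
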